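\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\mean}[2]{\left\langle #1\right\rangle_{#2}}
\newcommand{\meanGamma}[1]{\mean{#1}{\Gamma\in L_{g,q}}}
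\newcommand{\case}[1]{\vspace{0.3cm}\noindent\framebox{#1.}}

\title{Hooley's conjecture for closed geodesics on a fixed hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be any closed hyperbolic surface of genus $g$, and let $\Gamma\subset\Z^{2g}$ be a sublattice of finite index. Keeping $M$ fixed, we study how a smoothed count of the primitive closed geodesics of norm about $X$ fluctuates among the homology classes modulo $\Gamma$, once the terms coming from small eigenvalues are removed. We prove the analog of Hooley's conjecture for individual moduli: if $\Gamma$ has no nonzero vector shorter than $(\log X)^\epsilon$, then the unnormalized variance is asymptotic to $C_MX$, where $C_M$ is given by the density of states of the homology cover. No average over $M$, $\Gamma$ or $X$ is needed. The answer differs from the $X\log X$ found by Rudnick and Pirani in the large genus limit. For a typical sublattice of prime index $q$, we prove that the fluctuations are Gaussian when $q$ is just below $(\log X)^{2g}$, and degenerate when $q$ is above this threshold.
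\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prime geodesics modulo a sublattice}
Throughout, $M$ is a closed, connected, oriented hyperbolic surface of genus $g\ge2$, and a geodesic means an oriented primitive closed geodesic. A geodesic $\gamma$ has a length $l(\gamma)$, a norm $N(\gamma)=e^{l(\gamma)}$ and a homology class $[\gamma]\in H_1(M,\Z)=\Z^{2g}$. For a sublattice $\Gamma\subset\Z^{2g}$ of finite index, we write $\vol(\Gamma)$ for its index and $\sys(\Gamma)$ for the Euclidean length of its shortest nonzero vector. For a prime $q$, let $L_{g,q}$ be the set of sublattices of index $q$. Angle brackets denote averages over finite sets.

Phillips and Sarnak \cite{PS} showed that geodesics equidistribute modulo any fixed $\Gamma$. Rudnick \cite{Rud} and Pirani \cite{Pir} recently took up the fluctuations, by analogy with Hooley's conjecture on primes in arithmetic progressions \cite{Hoo74}. They average over the moduli space, and let $g\to\infty$ before the bound $X$ on the norm grows. In that limit the unnormalized variance is asymptotic to $X\log X$, both for $\Gamma=q\Z^{2g}$ with $q>2$ and for a typical $\Gamma$ of large prime index $q$. Pirani also finds Gaussian moments for $q=o(X/\log X)$, and suggests that $X\log X$ should replace Hooley's $X\log q$ on a typical surface.

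We consider these questions on a single, arbitrary surface. Fix a real function $w\in C_c^\infty(0,\infty)$, $w\ne0$, with Mellin transform $\widetilde w(s)=\int_0^\infty w(x)x^{s-1}dx$. For $\alpha\in\Z^{2g}/\Gamma$ put
$$
\Theta_M(X;\Gamma,\alpha)=\sum_{[\gamma]=\alpha\ (\mathrm{mod}\ \Gamma)}l(\gamma)\,w\!\left(\frac{N(\gamma)}X\right).
$$
Let $e(x)=e^{2\pi ix}$. For $\theta\in\R^{2g}/\Z^{2g}$, let $\lambda_0(\theta)\le\lambda_1(\theta)\le\cdots$ be the eigenvalues of the Laplacian twisted by the character $\gamma\mapsto e(\theta\cdot[\gamma])$. We write $\lambda_j=s_j(1-s_j)$ with $s_j>\frac12$ if $\lambda_j<\frac14$, and $\lambda_j=\frac14+r_j^2$ with $r_j\ge0$ otherwise. Let $\Gamma^*$ be the dual lattice, so that $\Gamma^\perp=\Gamma^*/\Z^{2g}$ is the group of characters modulo $\Gamma$.

As in the Prime Geodesic Theorem, the eigenvalues below $\frac14$ belong to the main term. We therefore define the error and its unnormalized variance by
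\begin{gather*}
E_M(X;\Gamma,\alpha)=\Theta_M(X;\Gamma,\alpha)-\frac1{\vol(\Gamma)}\sum_{\theta\in\Gamma^\perp}e(-\theta\cdot\alpha)\sum_{\lambda_j(\theta)<1/4}\widetilde w(s_j(\theta))X^{s_j(\theta)},\\
G_M(X,\Gamma)=\sum_{\alpha\in\Z^{2g}/\Gamma}E_M(X;\Gamma,\alpha)^2 .
\end{gather*}
The work of Phillips--Sarnak, Sharp \cite{Sha} and Petridis--Risager \cite{PR} on a fixed surface analyzes the subtracted terms, which are dominated by $s_0(\theta)$ for $\theta$ near $0$. Our subject is what remains.

\subsection{Keeping the surface fixed}
Define
$$
C_M=2\int_{\R^{2g}/\Z^{2g}}\ \sum_{\lambda_j(\theta)>1/4}\left|\widetilde w\left(\tfrac12+ir_j(\theta)\right)\right|^2d\theta .
$$
Our main result gives the variance for an individual lattice and for every large $X$.

\begin{theorem}\label{thm_var}
Let $M$ be any closed hyperbolic surface, and let $\epsilon>0$. Then $C_M>0$, and as $X\to\infty$,
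$$
G_M(X,\Gamma)\sim C_MX,\qquad \max_\alpha|E_M(X;\Gamma,\alpha)|=o(\sqrt X),
$$
uniformly over all sublattices with $\sys(\Gamma)\ge(\log X)^\epsilon$.
\end{theorem}

The theorem applies to $\Gamma=q\Z^{2g}$ for every integer $q\ge(\log X)^\epsilon$, and to almost all $\Gamma\in L_{g,q}$ for every prime in that range. The bounds $G_M\ll X$ and $E_M\ll\sqrt X$ follow at once from the trace formula, and correspond to what the Riemann hypothesis gives for primes. The content of Theorem \ref{thm_var} is the cancellation between distinct zeros of the same $L$-function, on averaging over the characters modulo $\Gamma$. For Dirichlet $L$-functions this cancellation is what Hooley's conjecture predicts; see Section \ref{sec_primes}.

We turn to the distribution of the errors. On a fixed surface the critical index is $(\log X)^{2g}$.

\begin{theorem}\label{thm_gauss}
Let $M$ be any closed hyperbolic surface. Let $q=q(X)$ be primes with $q=o((\log X)^{2g})$ and $q=(\log X)^{2g-o(1)}$, and set $\sigma=\sqrt{C_MX/q}$. Then for every $y\in\R$,
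$$
\lim_{X\to\infty}\meanGamma{\left|\frac1q\#\{\alpha: E_M(X;\Gamma,\alpha)\le y\sigma\}-\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-x^2/2}dx\right|}=0 .
$$
\end{theorem}

Above the threshold, the variance is carried by a sparse set of classes.

\begin{theorem}\label{thm_sparse}
Suppose that $\sys(\Gamma)\to\infty$ and $\vol(\Gamma)/(\log X)^{2g}\to\infty$ as $X\to\infty$. Then for every $y>0$, the proportion of classes $\alpha$ with $|E_M(X;\Gamma,\alpha)|>y\sqrt{X/\vol(\Gamma)}$ tends to $0$.
\end{theorem}

We do not obtain the Gaussian law for smaller $q$. For a sharp cutoff we prove only a lower bound for the variance (Corollary \ref{cor_sharp}).

The trace formula expresses these quantities as exponential sums with phases $r_j(\theta)\log X$. To find cancellation, we must exclude polynomial relations between pairs of the functions $r_j$, and between pairs of their Legendre transforms, without any genericity assumption on $M$. We do this by continuing each $\lambda_j$ analytically to the bottom eigenvalue at $\theta=0$, where a relation would contradict self-adjointness. The continuation requires the irreducibility of the Bloch variety, which we prove in Section \ref{sec_bands}.

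Studying a periodic operator at large complex quasimomentum is an idea of Thomas \cite{Tho}. Kn\"orrer and Trubowitz \cite{KT} derived irreducibility from the behavior at infinity for Schr\"odinger operators on two-dimensional tori; see \cite{Kuc} for a survey and \cite{Liu26} for higher dimensions. For periodic graphs, Liu \cite{Liu22} used Bloch varieties to exclude coincidences between band functions, and Li, Magee, Sabri and Thomas \cite{LMST} determined the constant band functions of maximal abelian covers. Our estimates with a holomorphic phase resemble those used for inverse problems by Bukhgeim \cite{Buk} and Guillarmou--Tzou \cite{GT}. We organize the moments by collision types, as Pirani does.

\section{Preliminaries}

From now on $d=2g$ and $t=\log X$. Implied constants may depend on $M$ and $w$.

\subsection{The explicit formula}
For $\theta\in\C^d$, let $\Delta_\theta$ be the Laplacian on functions $F$ on the universal cover with $F(\gamma z)=e(\theta\cdot[\gamma])F(z)$. Let $\omega_\theta$ be the harmonic one-form with periods $\theta$. The substitution $F=f\cdot e(\int\omega_\theta)$ turns $\Delta_\theta$ into an elliptic operator on $M$, polynomial in $\theta$, with adjoint $\Delta_{\bar\theta}$. We use the following standard facts; see \cite{Kato,Kuc,PS}.

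\begin{enumerate}
\item[(S1)] On $\R^d$ the functions $\lambda_j$ are continuous, even and $\Z^d$-periodic. For large $j$ we have $\lambda_j(\theta)\asymp j$ uniformly. Also, $\lambda_0(\theta)=0$ only for $\theta\in\Z^d$.
\item[(S2)] Each $\lambda_j$ is real analytic, with locally constant multiplicity, on an open set of full measure. Near a real point at which $\lambda_j$ is simple, the complex pairs $(\theta,\lambda)$ with $\lambda\in\operatorname{spec}\Delta_\theta$ form the graph of a holomorphic function of $\theta$.
\item[(S3)] At $\theta=0$ the eigenvalue $\lambda_0$ is simple, with zero gradient and positive definite Hessian.
\end{enumerate}

Put $\Theta(X,\theta)=\sum_\gamma l(\gamma)e(\theta\cdot[\gamma])w(N(\gamma)/X)$ and
$$
\cE(t,\theta)=X^{-1/2}\Big(\Theta(X,\theta)-\sum_{\lambda_j(\theta)<1/4}\widetilde w(s_j)X^{s_j}\Big).
$$
By orthogonality of characters,
\begin{equation}\label{eq_parseval}
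E_M(X;\Gamma,\alpha)=\sqrt X\mean{\cE(t,\theta)e(-\theta\cdot\alpha)}{\theta\in\Gamma^\perp},\qquad G_M(X,\Gamma)=X\mean{|\cE(t,\theta)|^2}{\theta\in\Gamma^\perp}.
\end{equation}
Let $s(\theta)=s_0(\theta)$ if $\lambda_0(\theta)<\frac14$, and $s(\theta)=\frac12$ otherwise.

\begin{prop}\label{prop_explicit}
For large $X$, uniformly in real $\theta$,
$$
\cE(t,\theta)=\sum_{\lambda_j\ge1/4}\sum_\pm\widetilde w\left(\tfrac12\pm ir_j\right)e^{\pm itr_j}+O\Big(\sum_{\lambda_j<1/4}X^{1/2-s_j}+X^{(s(2\theta)-1)/2}+X^{-1/6}\Big).
$$
In particular $\cE(t,\theta)=O(1)$.
\end{prop}

\begin{proof}
Let $\varphi(x)=e^{|x|/2}w(e^{|x|}/X)$, whose Fourier transform is $\sum_\pm\widetilde w(\frac12\pm ir)X^{1/2\pm ir}$. Allowing imaginary $r_j$ for the moment, the twisted Selberg trace formula \cite{Hej} reads
$$
\sum_j\sum_\pm\widetilde w\left(\tfrac12\pm ir_j\right)X^{1/2\pm ir_j}=-(g-1)\int_\R\frac{\varphi'(x)\,dx}{\sinh(x/2)}+\sum_\gamma\sum_{k\ge1}\frac{l(\gamma)e(k\theta\cdot[\gamma])\,w(N(\gamma)^k/X)}{1-N(\gamma)^{-k}} .
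$$
The integral is $O(1)$. By the Prime Geodesic Theorem, removing the denominators costs $O(1)$, the terms with $k\ge3$ contribute $O(X^{1/3})$, and those with $k=2$ contribute $O(X^{1/2})$. Hence $\Theta(X,\theta)\ll X^{s(\theta)}$. Applying this bound with $w(x^2)$, $\sqrt X$ and $2\theta$ in place of $w$, $X$ and $\theta$, we improve the estimate for $k=2$ to $O(X^{s(2\theta)/2})$.
\end{proof}

\subsection{Exponential sums and lattices}
We recall van der Corput's estimate \cite[Theorems 5.9, 5.11, 5.13]{Tit}. If $k\ge2$, $K=2^{k-1}$, and $f$ is real with $\varkappa\le|f^{(k)}|\le h\varkappa$ on $[0,J]$, then
\begin{equation}\label{eq_vdc}
\sum_{1\le j\le J}e^{if(j)}\ll h^{2/K}J\varkappa^{1/(2K-2)}+J^{1-2/K}\varkappa^{-1/(2K-2)} .
\end{equation}
By the transference theorem, the covering radius of $\Gamma^*$ is $O(1/\sys(\Gamma))$. In particular, $\Gamma^\perp$ equidistributes in the torus as $\sys(\Gamma)\to\infty$.

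\begin{lem}\label{lem_expsum}
Let $\phi$ be a real analytic function on a ball $U\subset\R^d$ which is not a polynomial, and let $a\in C_c^\infty(U)$. Then as $t\to\infty$,
$$
\frac1{\vol(\Gamma)}\sum_{\theta\in\Gamma^*}a(\theta)e^{it\phi(\theta)}e(\theta\cdot h)\to0,
$$
uniformly in $h\in\R^d$ and in $\Gamma$ with $\sys(\Gamma)\ge t^\epsilon$.
\end{lem}

\begin{proof}
Choose $k\ge2$ with $\delta:=1/(k-\frac12)<\epsilon$, and a unit vector $\mathbf u$ with $\partial_{\mathbf u}^k\phi\not\equiv0$. The zero set of this derivative is closed and null. By equidistribution and approximation, we may assume that it misses the support of $a$.

Since $\delta<\epsilon$, there is $v\in\Gamma^*$ with $v=t^{-\delta}(\mathbf u+o(1))$. Replace $\theta$ by $\theta+jv$ and average over $1\le j\le J=\lfloor t^{\delta/2}\rfloor$. We have $a(\theta+jv)=a(\theta)+o(1)$. For $\theta$ in the support of $a$, the phase $f(j)=t\phi(\theta+jv)+2\pi jv\cdot h$ satisfies $|f^{(k)}|\asymp t^{1-k\delta}\asymp1/J$. So the average of $e^{if(j)}$ is $o(1)$ by \eqref{eq_vdc}.
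\end{proof}

\begin{definition}
Fix a compact set $\cK\subset SL_d(\R)$. We call $\Gamma\in L_{g,q}$ regular if $\Gamma=q^{1/d}A_\Gamma\Z^d$ for some $A_\Gamma\in\cK$, and we fix one such matrix.
\end{definition}

\begin{lem}\label{lem_hecke}
Let $0<\delta\le1$.
\begin{enumerate}
\item The proportion of $\Gamma\in L_{g,q}$ with $\sys(\Gamma)\le\delta q^{1/d}$ is $O(\delta^d)$. Thus the proportion of regular lattices is as close to $1$ as we wish if $\cK$ is large.
\item There is $c_0>0$ such that the proportion of $\Gamma$ which are regular, with $A_\Gamma$ in a given ball of radius $\delta$, is $O_\cK(\delta^{d^2-1}+q^{-c_0})$.
\end{enumerate}
\end{lem}

\begin{proof}
A vector outside $q\Z^d$ lies in a proportion at most $1/q$ of the lattices. Part (1) follows from this and Mahler's criterion.

By Clozel--Oh--Ullmo \cite[\S1]{COU}, the Hecke operator $T_q$, which averages over the rescaled sublattices of index $q$, has norm $O(q^{-c_0})$ on functions of mean zero in $L^2(SL_d(\R)/SL_d(\Z))$. Let $p$ be the proportion in (2). Let $f$ be the indicator function of the image of the given ball, dilated by a large constant. Since $T_q$ commutes with $SL_d(\R)$, we have $T_qf\ge p$ on the $\delta$-neighborhood of $\Z^d$, which has measure $v\asymp\delta^{d^2-1}$. Integrating over it gives $pv\ll v^2+q^{-c_0}v$.
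\end{proof}

\section{The band functions}\label{sec_bands}

\subsection{The Bloch variety at infinity}
Let $Y=(\C^d/\Z^d)\times\C$. The Bloch variety $\cB\subset Y$ is the set of $(\theta,\lambda)$ with $\lambda\in\operatorname{spec}\Delta_\theta$. By analytic Fredholm theory it is a closed analytic hypersurface, and the points where the eigenspace has dimension at least two form an analytic subset.

Write $2\pi i\,\omega_\theta=\xi+\bar\eta$, where $\xi,\eta$ are holomorphic one-forms. Then $(\xi,\bar\eta,\lambda)$ are holomorphic coordinates. Let $\cP$ be the lattice of holomorphic one-forms $\varpi$ for which $\varpi-\bar\varpi$ has periods in $2\pi i\Z$. Translations by $\Z^d$ become $(\xi,\eta)\mapsto(\xi+\varpi,\eta-\varpi)$. So $\kappa=\xi+\eta$ is well defined on $Y$, and the map $(\kappa,\lambda)$ is proper. For $\varpi\in\cP$ define an automorphism of $Y$ by
$$
T_\varpi(\xi,\eta,\lambda)=(\xi+\varpi,\eta,\lambda).
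$$
Choose a holomorphic one-form $\omega\neq0$ all of whose zeros have even order, such as the square of a section of an odd theta characteristic. Its divisor is $2D$, where $D=\sum_pm_p\,p$ has degree $g-1$. We will let $\varpi$ tend to infinity in
$$
\cP_R=\{\varpi\in\cP:\operatorname{dist}(\varpi,\C\omega)\le R\},
$$
where $R$ is fixed and exceeds the covering radius of $\cP$.

Let $A_\eta$ be the space of smooth forms on $M$ which are locally $e^{\int\bar\eta}$ times a holomorphic one-form, and let $B_\xi=\overline{A_{-\xi}}$. Thus $A_\eta=H^0(K_M\otimes L_\eta)$, where $L_\eta$ runs over the Jacobian and is trivial exactly when $\eta\in\cP$. Define
$$
\cZ_1=\{\text{some nonzero form in $A_\eta$ vanishes on }D\},\qquad \cZ_2=\{\text{some nonzero form in $B_\xi$ vanishes on }D\}.
$$
Each $\cZ_i\subset Y$ is the inverse image of a translate of the theta divisor under a fibration with connected fibers. So it is an irreducible hypersurface, invariant under every $T_\varpi$. Since $\omega$ vanishes on $D$, the union $\cZ_1\cup\cZ_2$ contains all points with $\xi\in\cP$ or $\eta\in\cP$.

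Near a zero $p$ of $\omega$, choose a coordinate $z$ with $\int_p\omega=z^{2m_p+1}$, and expand $a\in A_\eta$ as $e^{\int_p\bar\eta}\sum_ja_{p,j}z^jdz$. We call the $g-1$ numbers $a_{p,j}$ with $0\le j<m_p$ the jet of $a$. For $\eta\notin\cP$ we have $H^1(K_M\otimes L_\eta)=0$, so the spaces $A_\eta$ form a holomorphic bundle of rank $g-1$. In a local frame, the determinant $\vartheta_1$ of the jet map is the usual determinantal equation of the theta divisor, which is reduced \cite[Chapter IV, \S\S3--4]{ACGH}. Hence $\vartheta_1$ vanishes exactly on $\cZ_1$, and to first order at its smooth points. In the same way, jets of forms in $B_\xi$ give a local equation $\vartheta_2$ for $\cZ_2$.

\begin{lem}\label{lem_local}
Let $m\ge1$, $N=2m+1$, $e_\tau(z)=\exp(\bar\tau\bar z^N-\tau z^N)$ and $\rho=|\tau|^{-1/N}$. Let $F$ range over a bounded subset of $C_c^\infty(\C)$, with $F=O(|z|^n)$. As $|\tau|\to\infty$:
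\begin{enumerate}
\item $\int e_\tau F\ll\rho^{n+2}$.
\item If $n\le m$, then $\|e_\tau F\|_{H^{-1}}\ll\rho^{n+3/2}$.
\item Let $\zeta$ be a radial cutoff equal to $1$ near $0$, and let $0\le j,k<m$. Then $\int e_\tau z^j\bar z^k\zeta$ vanishes if $j\ne k$, and is asymptotic to a positive constant times $\rho^{2j+2}$ if $j=k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), decompose smoothly into the regions $|z|\ll\rho$ and $|z|\asymp2^i\rho$. After rescaling to unit size, the phase has gradient $\asymp2^{iN}$ on the $i$-th region. Integration by parts bounds its contribution by $O_A((2^i\rho)^{n+2}2^{-iA})$ for every $A$.

For (2), we use the embedding $L^{4/3}\subset H^{-1}$. Split $F=F_0+F_1$ smoothly, with $F_0$ supported in $|z|\le2\rho$ and $F_1$ in $|z|\ge\rho$. Then $\|F_0\|_{4/3}\ll\rho^{n+3/2}$. With $F_2=-F_1/(N\tau z^{N-1})$ we have
$$
e_\tau F_1=\partial_z(e_\tau F_2)-e_\tau\partial_zF_2,\qquad |F_2|\ll\rho^N|z|^{n-N+1},\qquad|\partial_zF_2|\ll\rho^N|z|^{n-N}.
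$$
Since $n-N\le-2$, both $\|F_2\|_2$ and $\|\partial_zF_2\|_{4/3}$ are $O(\rho^{n+3/2})$.

For (3), rotation by $2\pi/N$ settles the case $j\neq k$. For $j=k$, put $\nu=(j+1)/N<\frac12$. In polar coordinates, the integral divided by $\rho^{2j+2}$ tends to the Bessel integral
$$
\frac{2\pi}N\int_0^\infty J_0(2x)x^{2\nu-1}dx=\frac\pi N\,\frac{\Gamma(\nu)}{\Gamma(1-\nu)}>0 .
$$
\end{proof}

\begin{prop}\label{prop_limit}
Every point of $Y$ with $\xi,\eta\notin\cP$ has a neighborhood with the following property. For all large $\varpi\in\cP_R$ there is a holomorphic square matrix $W_\varpi(y)$ on it, whose kernel is isomorphic to the eigenspace at $T_\varpi y$. Moreover, there are constants $c_\varpi\ne0$ such that
$$
c_\varpi^{-1}\det W_\varpi\to\vartheta_1\vartheta_2\qquad\text{uniformly as }\varpi\to\infty .
$$
\end{prop}

\begin{proof}
Write $\varpi=\tau\omega+O(1)$ and $u=\exp\int(\varpi-\bar\varpi)$. This is a single-valued function on $M$ with $|u|=1$. Near a zero of $\omega$, the function $u^{-1}$ is $e_\tau$ times a unimodular function with bounded derivatives. If $F$ is smooth and supported away from the zeros, then integration by parts gives $\|u^{\pm1}F\|_{H^{-1}}\ll|\tau|^{-1}$. In particular, multiplication by $u^{\pm1}$ tends to zero in the weak operator topology on $L^2$.

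\case{Reduction to a matrix}
Put $\bar\partial_\eta=\bar\partial+\bar\eta$ and $\partial_\xi=\partial+\xi\wedge$, and let $\Omega$ be $i/2$ times the area form. The eigenvalue equation at $T_\varpi y$ is equivalent to the system
$$
\bar\partial_\eta f=u^{-1}\psi,\qquad\partial_\xi\psi=\lambda\,\Omega uf
$$
for a function $f$ and a $(0,1)$-form $\psi$. The operator $\bar\partial_\eta$ is injective, and its range is the annihilator of $A_\eta$. The operator $\partial_\xi$ is surjective, with kernel $B_\xi$. Locally in $y$, choose a left inverse $S_1$ of the first and a right inverse $S_2$ of the second, holomorphic in $y$ and bounded from $H^{s}$ to $H^{s+1}$ for $s=-1,0$. They are compact on $L^2$, so the norms of $S_2\Omega uS_1$ and $S_1u^{-1}S_2$ tend to zero.

A solution has $f=S_1u^{-1}\psi$ and $\psi=b+\lambda S_2\Omega uf$ with $b\in B_\xi$. So it is determined by $b$, and the only condition on $b$ is that $u^{-1}\psi$ annihilate $A_\eta$. The eigenspace is therefore the kernel of the bilinear form
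$$
W(a,b)=\int_Ma\wedge u^{-1}\left(1-\lambda S_2\Omega uS_1u^{-1}\right)^{-1}b,\qquad a\in A_\eta,\ b\in B_\xi .
$$
Let $W_\varpi$ be its matrix in the local frames. Each term of the Neumann series after the first begins with $S_2$ and ends with $S_1u^{-1}$. Hence
\begin{equation}\label{eq_W}
W(a,b)=\int_Mu^{-1}a\wedge b+O\left(\|u^{-1}a\|_{H^{-1}}\|u^{-1}b\|_{H^{-1}}\right).
\end{equation}

\case{The limit of the determinant}
Suppose first that $y$ stays in a compact set on which $\vartheta_1\vartheta_2\ne0$. Let $a^\iota$ and $b^\iota$ be the bases whose jets are the standard unit vectors, indexed by $\iota=(p,j)$. Put $\rho_p=|\tau|^{-1/(2m_p+1)}$ and $\delta_\iota=\rho_p^{j+1}$. For all $p'$ and $\iota$,
$$
\rho_{p'}^{m_{p'}+1}=o(|\tau|^{-1/2}),\qquad|\tau|^{-1/2}=o(\delta_\iota).
$$
The forms $a^\iota,b^\iota$ vanish to order $j$ at $p$, and to order at least $m_{p'}$ at each other zero $p'$. By Lemma \ref{lem_local}(2), the error in \eqref{eq_W} for the pair $(a^\iota,b^{\iota'})$ is $o(\delta_\iota\delta_{\iota'})$. By Lemma \ref{lem_local}(1), the integral is also $o(\delta_\iota\delta_{\iota'})$, apart from the contribution of the leading monomial $z^j\bar z^k$ at $p$ when $\iota=(p,j)$ and $\iota'=(p,k)$. Lemma \ref{lem_local}(3) now gives
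$$
W(a^\iota,b^{\iota'})=\delta_\iota\delta_{\iota'}\left(c_\iota1_{\iota=\iota'}+o(1)\right),
$$
where $c_\iota$ is a fixed nonzero multiple of $u(p)^{-1}$. Taking $c_\varpi=\prod_\iota c_\iota\delta_\iota^2$, we get locally uniform convergence off the zero set of $\vartheta_1\vartheta_2$. The maximum principle, on small discs whose boundaries avoid that set, extends it across.
\end{proof}

\subsection{Connecting the bands}

\begin{prop}\label{prop_irr}
The variety $\cB$ is irreducible, and every $\lambda_j(\theta)$ is simple for almost all real $\theta$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the union of the singular locus of $\cZ_1\cup\cZ_2$ with the sets $\{\xi\in\cP\}$ and $\{\eta\in\cP\}$. It has codimension at least two, because $g\ge2$. The manifolds $\cZ_i^\circ=\cZ_i\setminus\mathcal S$ are connected.

\case{Two components at infinity}
Let $y\in\cZ_i^\circ$. By Proposition \ref{prop_limit} and Rouch\'e's theorem, for large $\varpi\in\cP_R$ the set $T_\varpi^{-1}\cB$ meets a fixed small polydisc around $y$ in a single graph over $\cZ_i^\circ$. This graph converges to $\cZ_i^\circ$. It consists of simple zeros of $\det W_\varpi$, so the eigenspaces along it are one-dimensional.

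Fix $y_i\in\cZ_i^\circ$, and let $\cV_i(\varpi)$ be the irreducible component of $\cB$ containing the graph near $T_\varpi y_i$. Cover a path from $y_i$ to $y$ in $\cZ_i^\circ$ by finitely many polydiscs. Consecutive graphs overlap, so for large $\varpi$ the graph near $T_\varpi y$ also lies in $\cV_i(\varpi)$. Taking $y=T_{\varpi'}y_i$, we get $\cV_i(\varpi+\varpi')=\cV_i(\varpi)$ for each fixed $\varpi'$ and all large $\varpi$. The complement of a disc in $\C$ is connected, so any two large elements of $\cP_R$ are joined by a chain of large elements with bounded steps. Thus $\cV_i(\varpi)$ is eventually a fixed component $\cV_i$, which does not depend on $R$.

\case{Every component reaches infinity}
Let $\cV$ be any component of $\cB$. We claim that it contains points $y_n$ at which $\lambda$ and $\operatorname{dist}(\kappa,\C\omega)$ are bounded, while $\kappa\to\infty$.

Suppose not. Let $\widetilde\cV\subset\C^{d+1}$ be the inverse image of $\cV$, and let $\mathbf v\in\C^d$ be the vector corresponding to $(\xi,\eta)=(\omega,0)$. For $y$ in a compact set, the numbers $\tau$ with $y+\tau\mathbf v\in\widetilde\cV$ are bounded. So the nonempty hypersurface $\{(y,\tau):y+\tau\mathbf v\in\widetilde\cV\}$ is a finite branched cover of $\C^{d+1}$, of some degree $m\ge1$. The sum of the $m$ values of $\tau$ is an entire, $\Z^d$-periodic function of $y$, and its derivative in the direction $\mathbf v$ equals $-m$. This is impossible, since every $\theta$-derivative of a periodic function has mean zero on $\R^d/\Z^d$.

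\case{Every component is $\cV_1$ or $\cV_2$}
Choose $\varpi_n\in\cP$ within bounded distance of $\kappa(y_n)$. Along a subsequence, $T_{\varpi_n}^{-1}y_n$ converges to a point $y$. Take a small ball of complex dimension two, centered at $y$, whose boundary misses $\mathcal S$. Its translate centered at $T_{\varpi_n}^{-1}y_n$ meets $T_{\varpi_n}^{-1}\cV$ in an analytic set of positive dimension, which must reach the boundary. Hence the sets $T_{\varpi_n}^{-1}\cV$ accumulate at a point outside $\mathcal S$. By Proposition \ref{prop_limit} that point lies in some $\cZ_i^\circ$, and then $\cV=\cV_i$.

\case{The two components coincide}
Taking adjoints shows that the involution $(\theta,\lambda)\mapsto(\bar\theta,\bar\lambda)$ preserves $\cB$. It acts by $(\xi,\eta)\mapsto(-\eta,-\xi)$. So it exchanges $\cZ_1$ with $\cZ_2$ and conjugates $T_\varpi$ to $T_{-\varpi}$, and hence it exchanges $\cV_1$ with $\cV_2$. But it fixes the smooth point $(0,0)$ of $\cB$, which lies on only one component. Therefore $\cV_1=\cV_2=\cB$.

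Finally, suppose that $\lambda_j$ is multiple on a set of positive measure. By (S2), it is analytic and multiple on a real ball. The analytic set on which the eigenspace has dimension at least two then contains the complexified graph of $\lambda_j$, and so all of $\cB$. This contradicts the first step.
\end{proof}

\subsection{Excluding polynomial relations}

\begin{definition}
A branch is a function $\phi=\pm r_j$ on a ball $U\subset\R^d$ on which $\lambda_j$ is simple and greater than $\frac14$, and on which $\nabla\phi$ is a diffeomorphism onto its image. Its Legendre transform is
$$
\Phi(x)=\phi(\theta)-2\pi x\cdot\theta,\qquad\text{where }\nabla\phi(\theta)=2\pi x .
$$
The conjugate branch is $-\phi(-\theta)$ on $-U$. It has Legendre transform $-\Phi$.
\end{definition}

\begin{prop}\label{prop_nonpoly}
\begin{enumerate}
\item For almost all real $\theta$ we have $\lambda_j(\theta)\ne\frac14$, and $\det\Hess r_j(\theta)\neq0$ whenever $\lambda_j(\theta)>\frac14$.
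\item Two branches on the same ball which differ by a polynomial are equal. No branch is a polynomial.
\item If the Legendre transforms of two branches $\phi,\phi'$ differ by a polynomial on a nonempty open set, then $\phi'(\theta+n)=\phi(\theta)$ on a nonempty open set, for some $n\in\Z^d$. No Legendre transform is a polynomial on a nonempty open set.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cB^*$ be the set of points near which $\cB$ is the graph of a holomorphic function $\lambda(\theta)\ne\frac14$ such that $\sqrt{\lambda-1/4}$ has nondegenerate Hessian. By (S3), $(0,0)\in\cB^*$. The smooth locus of $\cB$ is connected by Proposition \ref{prop_irr}, and $\cB^*$ is obtained from it by successively removing proper analytic subsets. So $\cB^*$ is connected and dense. Part (1) follows from this and (S2).

Let $\cR\supset\cR^*$ be the inverse images of $\cB\supset\cB^*$ in $\C^{d+1}$ under $(\theta,r)\mapsto(\theta,\frac14+r^2)$. The map $\cR^*\to\cB^*$ is a covering. So the connected component $\cR_\phi$ of $\cR^*$ containing the graph of a branch $\phi$ also contains a point $o=(n_0,\pm i/2)$ with $n_0\in\Z^d$. Near $o$, the set $\cR$ is the graph of a single function $\phi_0$, with $\nabla\phi_0(n_0)=0$ and $\nabla\phi_0$ locally injective. By self-adjointness and (S1),
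\begin{equation}\label{eq_real}
\text{if $\theta$ and $c$ are real and }(\theta,\pm i/2+c)\in\cR,\text{ then }c=0\text{ and }\theta\in\Z^d .
\end{equation}

For (2), suppose that $\phi'=\phi+Q$ with $Q$ a real polynomial. The map $(\theta,r)\mapsto(\theta,r+Q(\theta))$ sends the graph of $\phi$ into $\cR$. By the identity theorem it sends all of $\cR_\phi$ into $\cR$. By \eqref{eq_real} it fixes $o$. Hence $\phi_0+Q=\phi_0$ near $n_0$, and $Q=0$. Taking $\phi'=-\phi$ shows that $\phi$ is not a polynomial.

For (3), suppose that $\Phi'=\Phi+Q$. Since $\nabla\Phi=-2\pi\theta$, the formulas
$$
\theta'=\theta-\frac{\nabla Q(x)}{2\pi},\qquad r'=r+Q(x)-x\cdot\nabla Q(x),\qquad x=\frac{\nabla r}{2\pi},
$$
map a piece of the graph of $\phi$ diffeomorphically to a piece of the graph of $\phi'$. They define a holomorphic map on $\cR_\phi$, which again takes values in $\cR$. At $o$ we have $x=0$, so \eqref{eq_real} gives $Q(0)=0$ and $\nabla Q(0)\in2\pi\Z^d$. After translating $\phi'$ by an integer vector we may assume that $\nabla Q(0)=0$, so that $o$ is fixed.

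Near $o$ we then have $r'=\phi_0(\theta')$, while differentiating the formulas gives $dr'=2\pi x\cdot d\theta'$. The Jacobian of $\theta\mapsto\theta'$ does not vanish identically on $\cR_\phi$. Therefore $\nabla\phi_0(\theta')=2\pi x=\nabla\phi_0(\theta)$, and so $\theta'=\theta$. Thus $\nabla Q$ vanishes near $0$, and $Q=0$. This proves the first assertion. The second follows by taking $\phi'$ to be the conjugate branch, whose values have the opposite sign to those of $\phi$.
\end{proof}

\section{The asymptotics of $G_M(X,\Gamma)$ for an individual lattice}

\subsection{Reduction to finitely many branches}

\begin{prop}\label{prop_approx}
Let $0<\beta<1$. There is a finite sum
$$
P(t,\theta)=\sum_\nu a_\nu(\theta)e^{it\phi_\nu(\theta)}
$$
on the cube $(-\frac12,\frac12)^d$, extended periodically, with the following properties.
\begin{enumerate}
\item Each $\phi_\nu$ is a branch on a ball $U_\nu$ in the cube, and $a_\nu\in C_c^\infty(U_\nu)$. For $\nu\neq\nu'$, either the balls are disjoint, or they coincide and $\phi_\nu\ne\phi_{\nu'}$.
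\item For each $\nu$ the conjugate branch occurs, with an index $\bar\nu$, and $a_{\bar\nu}(\theta)=\overline{a_\nu(-\theta)}$.
\item $\sum_\nu\int|a_\nu|^2=C_M+O(\beta)$.
\item $\mean{|\cE-P|^2}{\theta\in\Gamma^\perp}\ll\beta+o(1)$ as $t\to\infty$ and $\sys(\Gamma)\to\infty$.
\end{enumerate}
The implied constants do not depend on $\beta$.
\end{prop}

\begin{proof}
By (S1), choose $J$ such that $\lambda_J>\frac14$ and $\sum_{j>J}|\widetilde w(\frac12+ir_j)|\le\beta$ for all $\theta$. Consider the nonzero $\theta$ in the cube at which $\lambda_0,\dots,\lambda_J$ are simple and satisfy the conclusion of Proposition \ref{prop_nonpoly}(1). They form a symmetric open set of full measure. By Vitali's theorem, it contains a symmetric finite family of disjoint closed balls of total measure greater than $1-\beta$, so small that each $\nabla r_j$ with $j\le J$ and $\lambda_j>\frac14$ is injective on each of them.

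Take an even smooth function $0\le\zeta\le1$, supported in the interiors of these balls, with $\int\zeta>1-\beta$. Set
$$
P(t,\theta)=\zeta(\theta)\sum_{j\le J,\ \lambda_j>1/4}\ \sum_\pm\widetilde w\left(\tfrac12\pm ir_j(\theta)\right)e^{\pm itr_j(\theta)} .
$$
Properties (1)--(3) are immediate. On the support of $\zeta$, the error in Proposition \ref{prop_explicit} tends to zero uniformly. As $\cE$ is bounded, we get $|\cE-P|\ll1-\zeta+\beta+o(1)$. Property (4) follows from the equidistribution of $\Gamma^\perp$.
\end{proof}

\subsection{The variance}

\begin{proof}[Proof of Theorem \ref{thm_var}]
The function $\widetilde w$ is entire and nonzero, and branches are not constant, so $C_M>0$.

Expand $\mean{|P|^2}{\theta\in\Gamma^\perp}$. The terms with $\nu=\nu'$ converge to $\sum_\nu\int|a_\nu|^2$. A nonzero term with $\nu\ne\nu'$ has the phase $t(\phi_\nu-\phi_{\nu'})$. By Proposition \ref{prop_nonpoly}(2) this is not a polynomial in $\theta$, so the term tends to zero by Lemma \ref{lem_expsum}. Now \eqref{eq_parseval} and Proposition \ref{prop_approx} give
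$$
G_M(X,\Gamma)/X=C_M+O(\sqrt\beta)+o(1).
$$
No $\phi_\nu$ is a polynomial, so the same lemma gives $E_M(X;\Gamma,\alpha)/\sqrt X=O(\sqrt\beta)+o(1)$, uniformly in $\alpha$. It remains to let $\beta\to0$.
\end{proof}

The first consequence is an asymptotic of Barban--Davenport--Halberstam type.

\begin{cor}
Uniformly for primes $q\ge(\log X)^\epsilon$, we have $\meanGamma{G_M(X,\Gamma)}\sim C_MX$.
\end{cor}

\begin{proof}
By Lemma \ref{lem_hecke}(1), all but a proportion $O(q^{-1/2})$ of the lattices have $\sys(\Gamma)\ge q^{1/(2d)}$, and Theorem \ref{thm_var} applies to them. The others satisfy $G_M(X,\Gamma)\ll X$.
\end{proof}

For almost all $X$, the lattice may grow arbitrarily slowly.

\begin{cor}\label{cor_almost}
As $L\to\infty$ and $\sys(\Gamma)\to\infty$, at any relative rate,
$$
\frac1L\int_L^{2L}\left|e^{-t}G_M(e^t,\Gamma)-C_M\right|dt\to0 .
$$
\end{cor}

\begin{proof}
Consider a term with $\nu\ne\nu'$ in the proof of Theorem \ref{thm_var}, with amplitude $a$ and phase $t\phi$. Its mean square over $t\in[L,2L]$ is
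$$
\ll\mean{|a(\theta)a(\theta')|\min\left(1,\frac1{L|\phi(\theta)-\phi(\theta')|}\right)}{\theta,\theta'\in\Gamma^\perp}.
$$
This tends to zero by equidistribution, because the set $\{\phi(\theta)=\phi(\theta')\}$ is closed and null.
\end{proof}

\section{The moments in the Gaussian regime}

\subsection{From characters to homology classes}
Fix $\beta$ and $P$ as in Proposition \ref{prop_approx}. In this section constants may depend on $P$, on $\cK$ and on the order $k$ of the moment, except in bounds of the form $O(\beta)$. Let $\widehat P(h)$, for $h\in\Z^d$, be the Fourier coefficients of $P(t,\cdot)$, and put $P_\Gamma(\alpha)=\sum_{h\in\alpha}\widehat P(h)$. By \eqref{eq_parseval} and Parseval's identity, as $\sys(\Gamma)\to\infty$,
\begin{equation}\label{eq_L2}
\sum_{\alpha\in\Z^d/\Gamma}\left|X^{-1/2}E_M(X;\Gamma,\alpha)-P_\Gamma(\alpha)\right|^2=O(\beta)+o(1).
\end{equation}

Let $\Phi_\nu$ be the Legendre transform of $\phi_\nu$, and let $R$ be a large constant. Integration by parts gives
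\begin{equation}\label{eq_tail}
\sum_{|h|>Rt}|\widehat P(h)|\ll_At^{-A}\qquad\text{for every }A .
\end{equation}
For $|h|\le Rt$, stationary phase with parameters \cite[Theorems 7.7.1 and 7.7.6]{Hor} gives
\begin{equation}\label{eq_stat}
\widehat P(h)=t^{-d/2}f_t(h/t)+O(t^{-d/2-1}),\qquad f_t(x)=\sum_\nu b_\nu(x)e^{it\Phi_\nu(x)} .
\end{equation}
Here $b_\nu$ is smooth, independent of $t$, and compactly supported in the domain of $\Phi_\nu$. At corresponding points, $|b_\nu(x)|^2=(2\pi)^d|a_\nu(\theta)|^2/|\det\Hess\phi_\nu(\theta)|$, so that $\int|b_\nu|^2=\int|a_\nu|^2$. Moreover $b_{\bar\nu}=\overline{b_\nu}$ and $\Phi_{\bar\nu}=-\Phi_\nu$, so $f_t$ is real.

\begin{proof}[Proof of Theorem \ref{thm_sparse}]
Only $O(t^d)=o(\vol(\Gamma))$ classes meet the ball $|h|\le Rt$. By \eqref{eq_L2} and \eqref{eq_tail}, the sum of $E_M(X;\Gamma,\alpha)^2$ over the remaining classes is $(O(\beta)+o(1))X$. Apply Chebyshev's inequality and let $\beta\to0$.
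\end{proof}

\subsection{Collision types}
Assume the hypotheses of Theorem \ref{thm_gauss}. Put $\mu=t^d/q$ and $\varsigma=\mu^{-1/d}$, so that $\mu\to\infty$ and $\mu=t^{o(1)}$. For regular $\Gamma$ we have $t^{-1}\Gamma=\varsigma A_\Gamma\Z^d$, so each class has $O(\mu)$ points in the ball $|h|\le Rt$. By \eqref{eq_tail} and \eqref{eq_stat},
\begin{equation}\label{eq_Z}
\sqrt q\,P_\Gamma(\alpha)=Z_\Gamma(\alpha)+o(1),\qquad Z_\Gamma(\alpha)=\mu^{-1/2}\sum_{h\in\alpha}f_t(h/t).
\end{equation}
Expanding the $k$-th power, we get
\begin{equation}\label{eq_moment}
\mean{Z_\Gamma(\alpha)^k}{\alpha\in\Z^d/\Gamma}=\mu^{1-k/2}\sum_{v_2,\dots,v_k\in\varsigma\Z^d}\ \sum_{\nu_1,\dots,\nu_k}S_{v,\nu}(A_\Gamma),
\end{equation}
where $v_1=0$ and
$$
S_{v,\nu}(A)=t^{-d}\sum_{x\in t^{-1}\Z^d}\ \prod_{i=1}^kb_{\nu_i}(x+Av_i)e^{it\Phi_{\nu_i}(x+Av_i)} .
$$
Only bounded vectors $v_i$ contribute, and $S_{v,\nu}(A)=O(1)$.

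\begin{definition}
The collision type of $(v,\nu)$ is the set partition of $\{1,\dots,k\}$ according to the values of the $v_i$. We call $(v,\nu)$ oscillating if its collision type has a block of size one, or a block $\{i,i'\}$ of size two with $\nu_{i'}\neq\bar\nu_i$.
\end{definition}

\begin{prop}\label{prop_osc}
There is $c>0$ such that, uniformly over oscillating $(v,\nu)$,
$$
\meanGamma{1_{\Gamma\text{ regular}}\,|S_{v,\nu}(A_\Gamma)|}\ll t^{-c}.
$$
\end{prop}

\begin{proof}
Let $v'_1,\dots,v'_n$ be the distinct values of the $v_i$, with $v_1'$ belonging to a block as in the definition. Put
$$
y_j=x+Av_j',\qquad F_j=\sum_{i:\,v_i=v_j'}\Phi_{\nu_i},\qquad\cH(x,A)=\sum_{j=1}^n\Hess F_j(y_j).
$$
Thus $t\cH$ is the Hessian in $x$ of the phase. The function $F_1$ is a Legendre transform, or the difference of the transforms of two distinct branches in the cube. By Propositions \ref{prop_nonpoly}(3) and \ref{prop_approx}(1), it is not a polynomial on any open set.

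We restrict $A$ to a compact neighborhood of $\cK$, and each $x+Av_i$ to a compact neighborhood of the support of $b_{\nu_i}$ in the domain of $\Phi_{\nu_i}$. There every derivative of $\cH$ is bounded, uniformly in $v$.

\case{The Hessian is rarely small}
Fix $(x,A)$. Let $\mathbf u$ be a unit vector making an angle $\gg1$ with each line $\R(y_j-y_1)$, $j\ge2$. With a suitable constant, such vectors fill at least half of the sphere. For $j\ge2$, choose an affine function $\ell_j$, constant in the direction $\mathbf u$, with coefficients $O(1/\varsigma)$, such that $\ell_j(y_j)=0$ and $\ell_j(y_1)=1$. The affine maps
$$
y\mapsto y+\sum_{j\ge2}z_j\ell_j(y)\mathbf u,\qquad z_j\in\R,
$$
have determinant one, so they act on the pairs $(x,A)$. The image of $y_j$ does not depend on $z_j$. Applying $\partial_{z_2}\cdots\partial_{z_n}$ to $\cH$ at $z=0$ therefore leaves only $\partial_{\mathbf u}^{n-1}\Hess F_1(y_1)$. A form of bounded degree is controlled by its values on half of the sphere, and hence
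$$
|D^{n+1}F_1(y_1)|\ll\mu^k\max_{m\le n-1}|D^m\cH(x,A)| .
$$

Since $F_1$ is analytic and nowhere a polynomial, the left side is at least $\delta_1$ outside a set of measure $O(\delta_1^{c_1})$, for some $c_1>0$ and all $0<\delta_1<1$. Cover the rest by $O((\mu^k/\delta_1)^{O(1)})$ coordinate balls of radius $\asymp\delta_1\mu^{-k}$. On each of them, some directional derivative of order less than $k$ of some entry of $\cH$ is $\gg\delta_1\mu^{-k}$ in absolute value. Recall that if $|f^{(m)}|\ge\varkappa$ on an interval, with $m\ge1$, then $\{|f|\le\delta\}$ has measure $O((\delta/\varkappa)^{1/m})$. So the part of each ball where $|\cH|\le\delta$ has measure $O((\delta\mu^k/\delta_1)^{1/k})$. Taking $\delta_1$ to be a small power of $\delta$, we find $c_2>0$ with
\begin{equation}\label{eq_sub}
\operatorname{meas}\{(x,A):|\cH(x,A)|\le\delta\}\ll\mu^{O(1)}\delta^{c_2}.
\end{equation}

\case{Cancellation where the Hessian is not small}
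Let $t^{-1/5}\le\delta\le1$. Cut the $x$-space into cubes whose side is a small constant times $\delta$. On each cube the amplitude is constant up to $O(\delta)$. Suppose that $|\cH|>\delta$ somewhere in a cube. Then there is $\mathbf n\in\{0,1\}^d$ such that, along every progression with step $\mathbf n/t$ in the cube, the second derivative of the phase is $\gg\delta/t$ and $\ll1/t$ in absolute value. By \eqref{eq_vdc} with $k=2$, each of the $O((\delta t)^{d-1})$ progressions contributes $O((t/\delta)^{1/2})$ to the exponential sum. This saves a factor $t^{-1/2}\delta^{-3/2}\le\delta$ on the cube. Bounding the other cubes trivially, we get
$$
S_{v,\nu}(A)\ll\delta+\operatorname{meas}\{x:|\cH(x,A)|\le\delta\}.
$$

\case{Averaging over the lattices}
Take $\delta=t^{-c_3}$, with $0<c_3\le\frac15$ so small that $\delta^{d^2-1}\ge q^{-c_0}$. Moving $A$ by $\delta$ changes $\cH$ by $O(\delta)$. So by Lemma \ref{lem_hecke}(2), the average of the last measure over the matrices $A_\Gamma$ is $\ll\operatorname{meas}\{(x,A):|\cH|\ll\delta\}$. Now use \eqref{eq_sub} and $\mu=t^{o(1)}$.
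\end{proof}

\subsection{The contribution of pairings}

\begin{proof}[Proof of Theorem \ref{thm_gauss}]
There are $t^{o(1)}$ terms in \eqref{eq_moment}. By Proposition \ref{prop_osc}, the oscillating ones contribute $o(1)$ in mean absolute value over the regular lattices.

In the remaining terms, every block has size at least two. A collision type with $n$ blocks accounts for $O(\mu^{n-1})$ terms, and so contributes $O(\mu^{n-k/2})$. This is $o(1)$ unless $k=2n$ and the type is a pairing, in which case paired indices are conjugate. Put $\varrho=\sum_\nu|b_\nu|^2$. Each pairing contributes
$$
t^{-d}\sum_{x\in t^{-1}\Z^d}\varrho(x)\cdot\mu^{1-n}\sum_{\substack{v_2,\dots,v_n\in\varsigma\Z^d\\ \text{distinct and nonzero}}}\ \prod_{j=2}^n\varrho(x+A_\Gamma v_j)=\Big(\int\varrho\Big)^n+o(1),
$$
since these are Riemann sums. There are $(k-1)!!$ pairings for even $k$, and none for odd $k$.

Thus, in probability over the regular lattices, every moment of $Z_\Gamma$ converges to that of a centered Gaussian with variance $\int\varrho=C_M+O(\beta)$. By the method of moments, so does the distribution of $Z_\Gamma(\alpha)$ for uniform $\alpha$. By \eqref{eq_L2} and \eqref{eq_Z}, the mean square over $\alpha$ of $\sqrt{q/X}\,E_M(X;\Gamma,\alpha)-Z_\Gamma(\alpha)$ is $O(\beta)+o(1)$. We conclude by letting $\beta\to0$ and enlarging $\cK$, using Lemma \ref{lem_hecke}(1).
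\end{proof}

\section{Comparison with primes in arithmetic progressions}\label{sec_primes}

\subsection{The variance for a single modulus}
Hooley \cite{Hoo74} conjectured that the unnormalized variance of the primes up to $X$, among the reduced classes modulo $Q$, is asymptotic to $X\log Q$. Friedlander and Goldston \cite{FG} obtained this conditionally for $Q>X^{1/2+\epsilon}$, and Keating and Rudnick \cite{KR} proved an analog over large finite fields. Fiorilli and Martin \cite{FM} showed that it fails for $Q\asymp\log\log X$.

With a smooth weight and under GRH, the variance is essentially $X$ times the mean square, over characters $\chi$ modulo $Q$, of $\sum\widetilde w(\frac12+ir)X^{ir}$, where $\frac12+ir$ runs over the zeros of $L(s,\chi)$. These zeros have density about $(\log Q)/2\pi$. So the diagonal terms give
$$
X\,\frac{\log Q}{2\pi}\int_\R\left|\widetilde w\left(\tfrac12+ir\right)\right|^2dr=X\log Q\int_0^\infty w(x)^2dx,
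$$
and the conjecture asserts that the other terms cancel. Theorem \ref{thm_var} is this assertion for Selberg $L$-functions. Corollary \ref{cor_almost} parallels the results of Fiorilli \cite{Fio}, who assumes GRH and the linear independence of the zeros.

The factor $\log Q$ is absent for geodesics because the density of zeros depends on the genus, and does not grow with the order of the character. To make this explicit, suppose that $w$ is supported in $[a,b]$, where $\log(b/a)$ is less than the length of every null-homologous geodesic. Integrating the trace formula over $\theta$ gives
$$
C_M=2(g-1)\int_\R\left|\widetilde w\left(\tfrac12+ir\right)\right|^2r\tanh(\pi r)\,dr-2\int_{\R^d/\Z^d}\ \sum_{\lambda_j(\theta)<1/4}\widetilde w(s_j)\widetilde w(1-s_j)\,d\theta .
$$
So the genus plays the part of $\log Q$. From this point of view, letting $g\to\infty$ first, as in \cite{Rud,Pir}, corresponds to the range $X<Q$, whatever the index of $\Gamma$. In that range the variance for primes is also $X\log X$ \cite{FG}.

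\subsection{The Gaussian law}
Hooley \cite{Hoo77} also conjectured Gaussian moments for primes in progressions. Under a form of the Hardy--Littlewood conjecture, Leung \cite{Leu} proved them for a single modulus $Q=X^{1-o(1)}$, when the number of primes per class tends to infinity. This follows the work of Montgomery and Soundararajan \cite{MS} on short intervals. By \eqref{eq_stat}, the fluctuations on a fixed surface are spread over about $(\log X)^{2g}$ integral homology classes. With this number in place of the number of primes, Theorem \ref{thm_gauss} covers the same range, unconditionally.

\subsection{The sharp cutoff}
Define $E_M^\sharp$ and $G_M^\sharp$ as before, with $w=1_{(0,1]}$ and $\widetilde w(s)=1/s$. Their variance is of larger order than $X$.

\begin{cor}\label{cor_sharp}
Uniformly for $\sys(\Gamma)\ge(\log X)^\epsilon$, as $X\to\infty$,
$$
\frac1X\sup_{X\le X'\le2X}G_M^\sharp(X',\Gamma)\to\infty .
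$$
\end{cor}

\begin{proof}
Let $0\le w\le1$ be smooth and supported in $(1,2)$, with $\int|w'|\le2$. Then
$$
E_M(X;\Gamma,\alpha)=-\int w'(x)E_M^\sharp(xX;\Gamma,\alpha)\,dx .
$$
By Minkowski's inequality and Theorem \ref{thm_var}, the lower limit of the quantity in question is at least $C_M/4$. Now let $w$ increase to $1_{(1,2)}$. The limit has Mellin transform $(2^s-1)/s$, whose squared modulus at $s=\frac12+ir_j$ is $\gg1/\lambda_j$. Since $\sum1/\lambda_j$ diverges by (S1), Fatou's lemma shows that $C_M\to\infty$.
\end{proof}

We have no corresponding upper bound. Even $G_M^\sharp(X,\Gamma)\ll X^{1+\epsilon}$, for a single lattice and every $\epsilon>0$, would give the conjectured square root error term in the Prime Geodesic Theorem for $M$.

\end{document}
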